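\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\eve}{{\bar 0}}
\newcommand{\odd}{{\bar 1}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\MM}{\mathtt{M}}
\newcommand{\QQ}{\mathtt{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
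\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Borel-Weil Theorem without the Big Cell]
{The Borel-Weil Theorem for Algebraic Supergroups without the Big Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shibata's Borel-Weil theorem, which classifies the simple
supermodules of a quasireductive supergroup, and determines their types, over any field of
characteristic not $2$. The method is to filter functions by their order of vanishing along a
closed super-subgroup. It needs no big cell, PBW theorem, distribution algebra or
Harish-Chandra pair.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive the Borel-Weil theorem for algebraic supergroups from
one elementary lemma on Hopf ideals. Let $\Bbbk$ be a field of characteristic not $2$. An
algebraic supergroup $\G$ over $\Bbbk$ is given by a finitely generated commutative Hopf
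superalgebra $\OO(\G)$. We call $\G$ {\it quasireductive} if its even part $G=\G_\ev$ is a split
connected reductive group. Examples are the general linear, queer and periplectic supergroups.

V.~Serganova \cite{Ser11} constructed the simple $\G$-supermodules over an algebraically closed
field of characteristic zero. J.~Brundan and A.~Kleshchev \cite{BruKle03} had treated the queer
supergroup in positive characteristic. T.~Shibata \cite{Shi20} settled the case of an arbitrary
field, as follows. Let $\T\subseteq\B$ be a super-torus and a Borel super-subgroup of $\G$, and
let $\Lambda$ be the character group of $T=\T_\ev$. Each $\lambda\in\Lambda$ gives a simple
$\T$-supermodule $\uu(\lambda)$, and hence a $\G$-supermodule
$H^0(\lambda)=\ind^\G_\B\uu(\lambda)$. It also gives a symmetric form $\lambda([-,-])$ on
$\Lie(\T)_\odd$, with rank $d_\lambda$ and signed determinant $\delta_\lambda$. Put
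$\Lambda^\flat:=\{\lambda\in\Lambda\mid H^0(\lambda)\neq0\}$. A simple supermodule is of
{\it type $\QQ$} if it is isomorphic to its parity change, and of {\it type $\MM$} if not. We
reprove the main theorem of \cite{Shi20} (Proposition~4.11 and Theorem~4.12 there) in full.

\medskip
\noindent{\bf Theorem (Theorem~\ref{thm:main}).}
{\it If $\lambda\in\Lambda^\flat$, then $H^0(\lambda)$ has a simple socle $L(\lambda)$. Up to
isomorphism and parity change, every simple $\G$-supermodule is $L(\lambda)$ for exactly one
$\lambda\in\Lambda^\flat$. The type of $L(\lambda)$ is $\MM$ if $\delta_\lambda=0$, or if
$d_\lambda$ is even and $\delta_\lambda\in(\Bbbk^\times)^2$. In all other cases it is $\QQ$.}
\medskip

The earlier proofs known to us pass through a triangular decomposition. Shibata builds
super-subgroups from Harish-Chandra pairs, and obtains a PBW basis of the super-hyperalgebra
from the tensor splitting of $\OO(\G)$. From this he deduces that the big cell is dense, and
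then he computes socles over the opposite Borel super-subgroup. To construct $\uu(\lambda)$ he
integrates a hyperalgebra module by a theorem of \cite{MasShi17}. T.~Hayashi \cite{Hay23},
building on Shibata's theory, rederives the classification while computing the endomorphism
superalgebras. The shortest related argument we know is S.~Hu's highest weight theorem for group
schemes in tensor categories \cite[Theorem~2.14]{Hu24}. It embeds the set of simple modules into
that of the centralizer $Z$ of a cocharacter. It starts from the fact that
$N_-\times Z\times N_+\to G$ is an open immersion, factorizes the distribution algebra
accordingly, and then uses Verma modules.

Our proof uses no such decomposition, and no unipotent or opposite Borel super-subgroup. Let $f$
be a function that is equivariant under left translation by a closed super-subgroup $\HH$.
Lemma~\ref{lem:key} says that the leading term of $f$ along $\HH$ does not vanish at the identity.
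We apply it to three pairs.
\begin{enumerate}
\item For $G\subseteq\G$, it shows that no non-zero function vanishes to infinite order at the
identity.
\item For $T\subseteq\T$, it shows that the dual of each weight space of $\OO(\T)$ is a quotient of
a Clifford superalgebra. This produces $\uu(\lambda)$ directly as a $\T$-supermodule.
\item For $\B\subseteq\G$, it shows that an element of $H^0(\lambda)$ vanishing at the identity has
only weights lower than $\lambda$. The reason is that the equations of $\B$ have negative weights.
\end{enumerate}
Frobenius reciprocity then gives the theorem. Beyond generalities on Hopf algebras, we quote only
Krull's intersection theorem, three textbook facts on the ordinary group $G$, and the structure of
ordinary Clifford algebras. No result of \cite{Shi20} is used, and $\G$ need not be defined over
$\mathbb{Z}$ as it is there.

The tools are not new. Lemma~\ref{lem:key} is the easy half of the fundamental theorem of Hopf
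modules \cite[Theorem~4.1.1]{Swe69}, with its usual proof. R.~Weissauer \cite[Lemma~3]{Wei09}
applied that theorem to the powers of the ideal of $G$ in $\G$; see also A.~Masuoka
\cite{Mas05}. Our definition of $\B$ is the dynamic one of \cite[\S2.1]{CGP15}. Estimating the
weight of a section by its leading term is a familiar device on flag varieties, and the last step
is modelled on \cite[Part~II, Chapter~2]{Jan03}. What we add is the observation that the Hopf
module argument, applied along $\B$ and $T$, replaces the structure theory listed above.

Section~\ref{sec:prelim} fixes notation and proves the lemma. Section~\ref{sec:structure}
constructs $\T$ and $\B$, and checks that they agree with Shibata's. The theorem is proved in
Section~\ref{sec:BW}. Appendix~\ref{sec:clif} recalls the simple supermodules of a Clifford
superalgebra. The separate results of \cite[\S5]{Shi20} on distinguished parabolic
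super-subgroups are not discussed here.

\section{Preliminaries}\label{sec:prelim}

Morphisms preserve parity, and sub-objects are $\mathbb{Z}_2$-graded. Formulas involving points of
a supergroup are meant for points in all commutative $\Bbbk$-superalgebras.

\subsection{Algebraic Supergroups and Induction}

Let $\K$ be an algebraic supergroup. We write $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$,
$\varepsilon$ and $\mathsf{S}$ for the structure maps of $\OO(\K)$, and put $\m:=\ker\varepsilon$.
The even part $\K_\ev$ is defined by the ideal generated by $\OO(\K)_\odd$.

The dual $\OO(\K)^*$ is a superalgebra with product
$(uv)(a)=(-1)^{|u||v|}\sum u(a_{(1)})v(a_{(2)})$. The functionals that kill $\Bbbk+\m^2$ form the
Lie superalgebra $\Lie(\K)$ under the supercommutator, and $\Lie(\K)_\eve=\Lie(\K_\ev)$. For
$x_1,\dots,x_n\in\Lie(\K)_\odd$ and $\xi_1,\dots,\xi_n\in\OO(\K)_\odd$, the Leibniz rule gives
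\begin{equation}\label{eq:leibniz}
(x_1\cdots x_n)(\m^{n+1})=0,\qquad
(x_1\cdots x_n)(\xi_1\cdots\xi_n)=\pm\det\big(x_i(\xi_j)\big).
\end{equation}

A {\it $\K$-supermodule} is a right $\OO(\K)$-supercomodule $(V,\rho)$. It is a union of
finite-dimensional super-submodules. Its parity change $\Pi V$ is the same comodule with the
opposite grading. The {\it coefficients} $c_{ij}$ of $V$ in a homogeneous basis $(v_i)$ are defined
by $\rho(v_j)=\sum_i v_i\otimes c_{ij}$.

Let $\HH$ be a closed super-subgroup of $\K$. Left translation by $\HH$ is the coaction
\[
\tau_\HH:\OO(\K)\longrightarrow\OO(\HH)\otimes\OO(\K);\quad
a\longmapsto\sum a_{(1)}|_\HH\otimes a_{(2)}.
\]
For a finite-dimensional $\HH$-supermodule $V$ with coefficients $c_{ij}$, the {\it induced
supermodule} $\ind^\K_\HH V$ is the cotensor product $V\mathbin{\Box}_{\OO(\HH)}\OO(\K)$, with
coaction $\id\otimes\Delta$. It consists of all $f=\sum_i v_i\otimes f_i\in V\otimes\OO(\K)$ such that
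\begin{equation}\label{eq:ind}
\tau_\HH(f_i)=\sum_j c_{ij}\otimes f_j\quad\text{for all }i.
\end{equation}
Induction commutes with $\Pi$. Evaluation at the identity,
$e:=\id\otimes\varepsilon:\ind^\K_\HH V\to V$, is an $\HH$-morphism. For a $\K$-supermodule $M$, the map
\begin{equation}\label{eq:frob}
\Hom_\K(M,\ind^\K_\HH V)\longrightarrow\Hom_\HH(M,V);\quad\varphi\longmapsto e\circ\varphi
\end{equation}
is bijective, with inverse $\psi\mapsto(\psi\otimes\id)\circ\rho$ (Frobenius reciprocity).

\subsection{Vanishing along a Closed Super-subgroup}

\begin{lemm}\label{lem:key}
Let $I\subseteq\OO(\K)$ be the ideal of a closed super-subgroup $\HH$, and let $n\geq0$. Then
$\tau_\HH(I^n)\subseteq\OO(\HH)\otimes I^n$, and for $f\in I^n$,
\[
\tau_\HH(f)\in\OO(\HH)\otimes\m I^n\quad\Longrightarrow\quad f\in I^{n+1}.
\]
\end{lemm}

\begin{proof}
The first claim holds because $I$ is a Hopf ideal and $\tau_\HH$ is multiplicative. So $\tau_\HH$
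induces a multiplicative coaction $r\mapsto\sum r_{(-1)}\otimes r_{(0)}$ on the commutative
superalgebra $R:=\bigoplus_{n\geq0}I^n/I^{n+1}$, whose component $n=0$ is $\OO(\HH)$. Define
\[
P:R\longrightarrow R;\quad r\longmapsto\sum\mathsf{S}(r_{(-1)})\,r_{(0)}.
\]
By commutativity, $P$ is a superalgebra map. On $\OO(\HH)$ it equals $\varepsilon$, so $P(\m R)=0$.
Coassociativity and the antipode axiom give $r=\sum r_{(-1)}P(r_{(0)})$. If $r$ is the class of $f$
in $I^n/I^{n+1}$, the hypothesis lets us take all $r_{(0)}$ in $\m R$. Hence $r=0$.
\end{proof}

We first take for $\HH$ the even part $K:=\K_\ev$. Let $D(\K)$ be the unital subalgebra of
$\OO(\K)^*$ generated by $\Lie(\K)_\odd$. For $f\in\OO(\K)$ and $u\in D(\K)$, put
\[
f_u:=\sum f_{(1)}|_K\;u(f_{(2)})\ \in\OO(K).
\]

\begin{lemm}\label{lem:odd}
If $f\neq0$, then $f_u\neq0$ for some $u\in D(\K)$.
\end{lemm}

\begin{proof}
The ideal $J$ of $K$ is generated by finitely many odd elements, so it is nilpotent. Choose $n$
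with $f\in J^n\setminus J^{n+1}$. Let $x_1,\dots,x_r$ be a basis of $\Lie(\K)_\odd$, and choose odd
$\xi_1,\dots,\xi_r\in\OO(\K)$ with $x_i(\xi_j)=\delta_{ij}$. For $S\subseteq\{1,\dots,r\}$, let $x_S$
and $\xi_S$ be the products over $S$ in increasing order. Since $(\m^2)_\odd\subseteq\m J$, the
$\xi_i$ span $J$ modulo $\m J$. Therefore
\[
\tau_K(f)\equiv\sum_{|S|=n}c_S\otimes\xi_S\pmod{\OO(K)\otimes\m J^n}
\]
with $c_S\in\OO(K)$. By Lemma~\ref{lem:key}, some $c_S$ is non-zero. As $\m J^n\subseteq\m^{n+1}$,
\eqref{eq:leibniz} gives $f_{x_S}=\pm c_S$.
\end{proof}

Two known facts (cf.\ \cite{Mas12,MasShi17}) follow at once.

\begin{cor}\label{cor:krull}
{\rm(1)} If $\OO(K)$ is an integral domain, then $\bigcap_N\m^N=0$.

{\rm(2)} A closed super-subgroup $\HH$ of $\K$ is determined by $\HH_\ev$ and $\Lie(\HH)$.
\end{cor}

\begin{proof}
(1) Let $f\in\bigcap_N\m^N$, and let $u$ be a product of $n$ elements of $\Lie(\K)_\odd$. We have
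$\Delta(\m^N)\subseteq\sum_{i+j=N}\m^i\otimes\m^j$ and $u(\m^{n+1})=0$. So $f_u$ lies in every power
of the augmentation ideal of the noetherian domain $\OO(K)$. Krull's intersection theorem gives
$f_u=0$, and Lemma~\ref{lem:odd} gives $f=0$.

(2) By Lemma~\ref{lem:odd} for $\HH$, an element $f\in\OO(\K)$ vanishes on $\HH$ if and only if
$f_u$ vanishes on $\HH_\ev$ for every $u$ in the subalgebra generated by $\Lie(\HH)_\odd$.
\end{proof}

\section{Structures of Quasireductive Supergroups}\label{sec:structure}

From now on $\G$ is quasireductive. We put $G:=\G_\ev$ and $A:=\OO(\G)$, and $\m$ denotes the
augmentation ideal of $A$.

\subsection{Roots and a Grading}

Fix a split maximal torus $T$ of $G$, with character group $\Lambda$. Under the adjoint action of
$T$,
\[
\g:=\Lie(\G)=\h\oplus\bigoplus_{\alpha\in\Phi}\g^\alpha,
\]
where $\h:=\g^0$ and $\Phi$ is the set of non-zero weights. Fix a homomorphism
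$\gamma:\mathbb{Z}\Phi\to\mathbb{R}$ that vanishes on no element of $\Phi$, and put
$\bb:=\h\oplus\bigoplus_{\gamma(\alpha)<0}\g^\alpha$. Let $B\supseteq T$ be the Borel subgroup of
$G$ whose roots are those on which $\gamma$ is negative.

Conjugation by $T$ decomposes $A$ into the weight spaces
\[
A^\alpha:=\{a\in A\mid a(t^{-1}gt)=\alpha(t)\,a(g)\ \text{ for }t\in T,\ g\in\G\}.
\]
Choose finitely many weight vectors that generate $A$. Only the signs of $\gamma$ on $\Phi$
matter, so we may assume that $\gamma$ is a homomorphism $\Lambda\to\mathbb{Z}$ that kills no
non-zero weight of these generators. Indeed, the requirements define a non-empty open cone in
$\Hom(\Lambda,\mathbb{R})$, and such a cone has an integral point.

We give $A^\alpha$ the {\it degree} $\gamma(\alpha)$. Since $T$ acts by Hopf automorphisms, all
structure maps of $A$ preserve this $\mathbb{Z}$-grading.

We use three standard facts on the ordinary group $G$; see \cite{Mil17} and \cite[\S2.1]{CGP15}.
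\begin{enumerate}
\item[(R1)] $\OO(G)$ is an integral domain.
\item[(R2)] The scheme-theoretic centralizer of $T$ in $G$ is $T$.
\item[(R3)] Regard $\gamma$ as a cocharacter of $T$. Then $B$ is the subgroup scheme of all $g\in G$
for which $s\mapsto\gamma(s)^{-1}g\gamma(s)$ extends to $s=0$.
\end{enumerate}
The last one serves only to recognize $\B$ below as the supergroup used in \cite{Shi20}.

\subsection{Super-tori and Borel Super-subgroups}

Let $I$ be the ideal of $A$ generated by the elements of negative degree, and let $I'$ be the ideal
generated by the elements of non-zero degree. If a sum of two integers is negative (resp.\
non-zero), then so is one of them. Hence $I\subseteq I'$ are Hopf ideals. We define closed
super-subgroups $\T\subseteq\B$ of $\G$ by
\[
\OO(\B):=A/I,\qquad\OO(\T):=A/I'.
\]

\begin{prop}\label{prp:TB}
{\rm(1)} $\T_\ev=T$ and $\Lie(\T)=\h$. Moreover, $T$ is central in $\T$.

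{\rm(2)} $\B_\ev=B$ and $\Lie(\B)=\bb$.

{\rm(3)} There is a unique homomorphism $\pi:\B\to\T$ that is the identity on $\T$. It identifies
$\OO(\T)$ with the degree zero part of $\OO(\B)$.
\end{prop}

\begin{proof}
The Lie superalgebras of $\T$ and $\B$ are the annihilators in $\g$ of the generators of $I'$ and
$I$. As $\g^\alpha$ pairs only with $A^{-\alpha}$, they are $\h$ and $\bb$.

By the choice of $\gamma$, the algebra $A/I'$ is generated in weight zero. So $I'$ is the ideal
generated by all $A^\alpha$ with $\alpha\neq0$, which means that $\T$ is the centralizer of $T$ in
$\G$. Now (1) follows from (R2). If $a$ has degree $i$, then
$a(\gamma(s)^{-1}g\gamma(s))=s^ia(g)$. So (2) follows from (R3).

The grading of $\OO(\B)$ is non-negative. Its degree zero part is therefore a Hopf
super-subalgebra that maps isomorphically onto $\OO(\T)$. The inverse of this isomorphism defines
$\pi$. Any retraction $\B\to\T$ commutes with conjugation by $T$, so it sends $\OO(\T)$ into degree
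zero and equals $\pi$.
\end{proof}

\begin{rem}
The supergroups $\T$ and $\B$ of \cite[\S\S3.2, 3.3]{Shi20} have the same even parts and Lie
superalgebras as ours. They coincide with ours by Corollary~\ref{cor:krull}(2), and the projection
$\B\to\T$ used there is $\pi$ by (3).
\end{rem}

\section{Borel-Weil Theorem for $\G$}\label{sec:BW}

We write $V^\mu$ for the $\mu$-weight space of a $T$-module $V$.

\subsection{Simple $\T$-Supermodules}

For $\lambda\in\Lambda$, we denote its differential on $\h_\eve=\Lie(T)$ again by $\lambda$. Let
$d=d_\lambda$ be the rank of the symmetric form $b^\lambda(x,y):=\lambda([x,y])$ on $\h_\odd$. Take
an orthogonal basis $x_1,\dots,x_d$ of a complement to its radical, and put
\begin{equation}\label{eq:delta}
\delta_\lambda:=(-1)^{d(d+1)/2}\prod_{i=1}^d b^\lambda(x_i,x_i)\quad\text{if }d>0,
\qquad\delta_\lambda:=0\quad\text{if }d=0.
\end{equation}
The type will be decided by the condition
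\begin{equation}\label{eq:M}
\delta_\lambda=0,\quad\text{or}\quad d_\lambda\text{ is even and }\delta_\lambda\in(\Bbbk^\times)^2.
\end{equation}

\begin{prop}\label{prp:T}
Every simple $\T$-supermodule has a single weight. For each $\lambda\in\Lambda$ there is a simple
$\T$-supermodule $\uu(\lambda)$ of weight $\lambda$, unique up to isomorphism and parity change. It
is of type $\MM$ if and only if \eqref{eq:M} holds.
\end{prop}

\begin{proof}
Since $T$ is central in $\T$, weight spaces are $\T$-stable. This gives the first claim. For the
same reason, the $\lambda$-weight space of the regular supermodule $\OO(\T)$,
\[
C:=\{f\in\OO(\T)\mid f(tg)=f(gt)=\lambda(t)f(g)\ \text{ for }t\in T,\ g\in\T\},
\]
is stable under left and right translations, so it is a super-subcoalgebra. The $\T$-supermodules
of weight $\lambda$ are those with coefficients in $C$, that is, the $C$-supercomodules. We have
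$C\neq0$, because the surjection $\OO(\T)\to\OO(T)$ of $T$-modules maps $C$ onto $\Bbbk\lambda$.

For $f\in C$ we have $f|_T=\varepsilon(f)\lambda$. So the restriction $\OO(\T)^*\to C^*$ sends
$h\in\h_\eve$ to the scalar $\lambda(h)$. Thus $xy+yx=b^\lambda(x,y)$ holds in $C^*$ for
$x,y\in\h_\odd$, and we get a superalgebra map
\[
\Cl(\h_\odd,b^\lambda)\longrightarrow C^*.
\]
For $f\in C$ and $u\in D(\T)$ we have $f_u=u(f)\lambda$. By Lemma~\ref{lem:odd}, no non-zero element
of $C$ is annihilated by the image of this map. The image is finite-dimensional, so $C$ is
finite-dimensional and the map is surjective.

Hence the $\T$-supermodules of weight $\lambda$ are the supermodules over a non-zero quotient $C^*$
of $\Cl(\h_\odd,b^\lambda)$. In particular a simple one exists. Its uniqueness and its type are given
by Proposition~\ref{prp:clif}.
\end{proof}

\subsection{Induced Supermodules}

We let $\B$ act on $\uu(\lambda)$ through $\pi$, and put
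\[
H^0(\lambda):=\ind^\G_\B\uu(\lambda),\qquad
\Lambda^\flat:=\{\lambda\in\Lambda\mid H^0(\lambda)\neq0\}.
\]
By the definition of the associated sheaf in \cite[\S4.2]{Shi20}, $H^0(\lambda)$ is the space of
global sections of $\mathscr{L}(\uu(\lambda))$ on $\G/\B$. The next proposition takes the place of
the big cell.

\begin{prop}\label{prp:weights}
Every weight $\mu$ of the kernel of $e:H^0(\lambda)\to\uu(\lambda)$ satisfies
$\gamma(\mu)<\gamma(\lambda)$.
\end{prop}

\begin{proof}
Let $f=\sum_iv_i\otimes f_i\in\ker e$ have weight $\mu$, and suppose that
$\gamma(\mu)\geq\gamma(\lambda)$. For $t\in T$ we have $f_i(gt)=\mu(t)f_i(g)$, and
$f_i(tg)=\lambda(t)f_i(g)$ by \eqref{eq:ind}. So $f_i$ lies in $A^{\mu-\lambda}$ and has
non-negative degree.

We show by induction on $n$ that all $f_i$ lie in $\m I^n$. For $n=0$ this says that $e(f)=0$. If it
holds for $n$, then \eqref{eq:ind} and Lemma~\ref{lem:key} give $f_i\in I^{n+1}$. The graded space
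$I^{n+1}/\m I^{n+1}$ is spanned by products of $n+1$ elements of negative degree, so it vanishes in
non-negative degrees. Hence $f_i\in\m I^{n+1}$.

Thus $f_i\in\bigcap_n\m^n$, which is zero by (R1) and Corollary~\ref{cor:krull}(1).
\end{proof}

\subsection{Simple $\G$-Supermodules}

\begin{thm}\label{thm:main}
{\rm(1)} For $\lambda\in\Lambda^\flat$, the socle $L(\lambda)$ of $H^0(\lambda)$ is simple, and
$L(\lambda)^\lambda=H^0(\lambda)^\lambda\cong\uu(\lambda)$ as $\T$-supermodules.

{\rm(2)} Every simple $\G$-supermodule is isomorphic to $L(\lambda)$ or $\Pi L(\lambda)$ for exactly
one $\lambda\in\Lambda^\flat$.

{\rm(3)} $L(\lambda)$ is of type $\MM$ if \eqref{eq:M} holds, and of type $\QQ$ otherwise.
\end{thm}

\begin{proof}
(1) Let $M$ be a non-zero super-submodule of $H^0(\lambda)$. By \eqref{eq:frob}, $e(M)\neq0$. As
$\uu(\lambda)$ is simple of weight $\lambda$, we get $e(M^\lambda)=\uu(\lambda)$. But $e$ is injective
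on $H^0(\lambda)^\lambda$ by Proposition~\ref{prp:weights}. Therefore
$M^\lambda=H^0(\lambda)^\lambda\cong\uu(\lambda)$. So the intersection of all such $M$ is non-zero,
and it is the only simple super-submodule of $H^0(\lambda)$.

(2) By (1) and Proposition~\ref{prp:weights}, $\lambda$ is the only weight of $L(\lambda)$, and of
$\Pi L(\lambda)$, at which $\gamma$ is maximal. This proves uniqueness.

Let $L$ be a simple $\G$-supermodule. It has a finite homogeneous basis $(v_i)$ with
$v_i\in L^{\mu_i}$, and its coefficients satisfy $c_{ij}\in A^{\mu_j-\mu_i}$. Let $N$ be the maximum
of the $\gamma(\mu_i)$, and let $L'$ be the span of the $v_j$ with $\gamma(\mu_j)<N$. If
$\gamma(\mu_j)<\gamma(\mu_i)$, then $c_{ij}\in I$. So $L'$ is $\B$-stable. The coefficients of
$L/L'\neq0$ have degree zero, so $\B$ acts on it through $\pi$ by Proposition~\ref{prp:TB}(3).

Take a simple quotient of $L/L'$. By Proposition~\ref{prp:T}, after replacing $L$ with $\Pi L$ if
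necessary, we obtain a non-zero $\B$-morphism $L\to\uu(\lambda)$ for some $\lambda$. By
\eqref{eq:frob}, $L$ embeds in $H^0(\lambda)$. Hence $\lambda\in\Lambda^\flat$ and $L\cong L(\lambda)$.

(3) An isomorphism $L(\lambda)\cong\Pi L(\lambda)$ restricts on the $\lambda$-weight spaces to
$\uu(\lambda)\cong\Pi\uu(\lambda)$. Conversely, an isomorphism $\uu(\lambda)\cong\Pi\uu(\lambda)$
induces $H^0(\lambda)\cong\Pi H^0(\lambda)$, and hence an isomorphism of the socles. So $L(\lambda)$
has the same type as $\uu(\lambda)$, and Proposition~\ref{prp:T} applies.
\end{proof}

\appendix
\section{Clifford Superalgebras}\label{sec:clif}

Let $b$ be a symmetric bilinear form on a finite-dimensional vector space $W$. The Clifford
superalgebra $\Cl(W,b)$ is generated by $W$, taken to be odd, with relations $xy+yx=b(x,y)$. It is
finite-dimensional. Define the rank $d$, the vectors $x_1,\dots,x_d$ and the signed determinant
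$\delta$ of $b$ as in \eqref{eq:delta}.

We quote the structure theorem for the ungraded Clifford algebra $E$ of a non-degenerate form
\cite[Chapter~V, \S2]{Lam05}. In even dimension, $E$ is central simple. In odd dimension, $E$ is the
tensor product of a central simple algebra with its center $\Bbbk\oplus\Bbbk z$, where $z$ is the
product of an orthogonal basis. The following consequence is classical. The device of adjoining
the parity operator also appears in \cite[Appendix~B]{Shi20}.

\begin{prop}\label{prp:clif}
Up to isomorphism and parity change, $\Cl(W,b)$ has exactly one simple supermodule. It is of type
$\MM$ if and only if $\delta=0$, or $d$ is even and $\delta\in(\Bbbk^\times)^2$.
\end{prop}

\begin{proof}
The radical of $b$ generates a nilpotent super-ideal, which kills every simple supermodule. So we
may assume that $b$ is non-degenerate. If $d=0$, the simple supermodules are $\Bbbk$ and $\Pi\Bbbk$.

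Let $d>0$. To give a grading on a module is to give a parity operator $x_0$, with $x_0^2=1$ and
$x_0x_i=-x_ix_0$ for $i\geq1$. So supermodules are ordinary modules over the Clifford algebra $E$ of
a non-degenerate form with orthogonal basis $x_0,\dots,x_d$. Since $x_i^2=b(x_i,x_i)/2$ for $i\geq1$,
the element $z=x_0x_1\cdots x_d$ satisfies $z^2=2^{-d}\delta$.

If $d$ is odd, or if $d$ is even and $\delta$ is not a square, then $E$ is simple. It has only one
simple module, which is therefore of type $\QQ$. If $d$ is even and $\delta$ is a square, then
$z^2=c^2$ for some $c\in\Bbbk^\times$. In this case $E$ has exactly two simple modules, on which $z$
acts as $c$ and $-c$. The functor $\Pi$ changes the sign of $x_0$ and, depending on convention, of all
or none of $x_1,\dots,x_d$. As $d$ is even, it changes the sign of $z$, and so it exchanges the two
modules.
\end{proof}

\end{document}
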